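\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem*{thmA}{Theorem 1}
\newtheorem*{thmB}{Theorem 2}
\newcommand{\proclaim}[2]{\par\medskip\noindent{\bf #1.}\ {\itshape #2}\par\medskip}
\newcommand{\G}{\mathbb G}
\newcommand{\E}{\mathbb E}
\newcommand{\n}{\mathfrak n}
\newcommand{\m}{\mathfrak m}
\newcommand{\s}{\sigma}
\newcommand{\Si}{\Sigma}
\newcommand{\e}{\epsilon}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\dto}{\overset{\mathfrak d}{\longrightarrow}}
\begin{document}
\title{Heat kernel distributions in infinite ergodic theory}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
Ergodic random walk adic transformations with nilpotent fibre are shown to be distributionally stable. The limit is the value of a hypoelliptic heat kernel at a point sampled from that kernel. For lazy symmetric walks on a finitely generated group, distributional stability holds if and only if the group is virtually nilpotent.
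\end{abstract}
\maketitle

\section*{\S0 Introduction}

Following [A], for measurable functions $F_n\ge0$ on a $\s$-finite space $(\Omega,m)$, write $F_n\dto Y$ if $F_n$ tends to $Y$ in law under every probability $P\ll m$. A conservative, ergodic, measure preserving $T$ is \emph{distributionally stable} if, for some constants $a(n)>0$ and some random variable $Y\in(0,\infty)$,
$$\frac{S_n(F)}{a(n)}\dto Y\,m(F)\quad\forall\,F\in L^1_+,\qquad\text{where } S_n(F):=\sum_{k<n}F\circ T^k .$$
The classical examples, with Mittag-Leffler limits, come from the Darling--Kac theorem [DK].

A \emph{random walk adic transformation} runs through the tail classes of a random walk on a group $\G$, driven by a function $f$ on a topological Markov shift $\Si$ (see \S1). Aaronson and Sarig [AS] proved its stability when $\G=\mathbb Z^k\times\mathbb R^{D-k}$ and $f$ is H\"older and aperiodic. There $a(n)\propto n/(\log n)^{D/2}$ and $Y=2^{D/2}e^{-\chi_D^2/2}$.

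This paper removes commutativity. We let $\G$ be any closed cocompact subgroup of a simply connected nilpotent Lie group $N$. This covers the groups of [AS], the group $N$ itself and, by Mal'cev's theorem, all finitely generated torsion free nilpotent groups. The walk may have any drift.

\begin{thmA}
Let $f:\Si\to\G$ be H\"older continuous, and let $T$ be its random walk adic transformation. Then $T$ is ergodic if and only if $f$ is aperiodic. In that case $T$ is conservative, and for all $F\in L^1_+$,
$$\frac{S_n(F)}{a(n)}\dto\frac{u(Z)}{\E\,u(Z)}\,m(F),\qquad a(n)=\|u\|_2^2\,\frac{n}{(\log_\lambda n)^{D/2}} .$$
Here $\log\lambda$ is the entropy of $\Si$, $D$ is the homogeneous dimension determined by the drift (\S2), $u$ is the heat kernel in the central limit theorem for $f$ (\S3), and $Z$ has density $u$.
\end{thmA}

For abelian $N$ the kernel $u$ is Gaussian, and this is the theorem of [AS]. Already on the Heisenberg group the conclusions differ (\S5). Without drift, the limit is not an exponential $\chi^2$ law. With drift, it is such a law with three degrees of freedom, while $a(n)\propto n/(\log n)^{5/2}$.

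The result extends to finitely generated virtually nilpotent groups. For symmetric walks, it extends no further. Let $g_1,\dots,g_d$ generate an infinite group $\Gamma$, repetitions being allowed. Assume that $p:=\frac1d\sum_s\delta_{g_s}$ is symmetric and that $p(e)>0$. Let $T$ be the random walk adic transformation of $f(x)=g_{x_1}$ on the full $d$-shift $\Si$. It is a $\Gamma$-extension of the $d$-adic odometer.

\begin{thmB}
The following are equivalent.
\begin{enumerate}
\item[(i)] $T$ is distributionally stable.
\item[(ii)] For some $a(n)>0$, the laws of $S_n(1_{\Si\times\{e\}})/a(n)$ under $m|_{\Si\times\{e\}}$ are tight in $(0,\infty)$.
\item[(iii)] $\Gamma$ is virtually nilpotent.
\end{enumerate}
When they hold, one can take $a(n)\propto n/(\log n)^{D/2}$, where $D$ is the growth degree of $\Gamma$.
\end{thmB}

The transformations are defined in \S1, and \S2 collects estimates on nilpotent groups. The main work is in \S3, where an entropy argument gives a local limit theorem in $L^1$. Theorem 1 is proved in \S4 and applied to discrete groups in \S5. Theorem 2 is completed in \S6.

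The exponential $\chi^2$ law originates in [LS]. Later work on such ergodic sums includes [Br], [ADDS], [BFRT], [ACRT] and [DS], all with abelian fibres. Several of these papers give almost everywhere asymptotics, which are not claimed here. Local limit theorems on nilpotent groups are known for independent increments, in the centred discrete case [Al] and in the nonlattice case [BB2]; see [GT] for dihedral extensions of Gibbs--Markov maps. Ours is in $L^1$ rather than pointwise, but it allows H\"older dependence, drift and lattice values simultaneously.

The block splitting in \S4 is that of [AS]. The rescaling, and the central limit theorem for independent increments, are due to B\'enard and Breuillard [BB1]. Deriving almost invariance from entropy increments goes back to [KV], and the quantitative form used here follows [BDKY]. The nearest result to Theorem 2 is Blachar's [Bl], which deduces virtual nilpotence from small entropy doubling. In \S6 the hypothesis concerns only the fluctuations of the information, and a doubling bound has to be proved. The square root gain that achieves this was suggested by the thermodynamic uncertainty relation [BS].

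\section*{\S1 Adic and random walk adic transformations}

\subsection*{Adic transformations}
Let $(\Si,\s)$ be a one sided, mixing topological Markov shift on a finite ordered alphabet. Let its transition matrix $A$ have leading eigenvalue $\lambda>1$. Normalize the positive left and right eigenvectors by $\sum r_s=\sum l_sr_s=1$, and put
$$\nu[s_1,\dots,s_n]:=\lambda^{1-n}r_{s_n},\qquad h(x):=l_{x_1},\qquad d\mu:=h\,d\nu .$$
Then $\mu$ is the Parry measure and $\#\s^{-n}\{z\}\sim\lambda^nh(z)$ uniformly in $z$. The transfer operator of $(\s,\mu)$ is
$$\widehat\s\psi(z)=\frac1{\lambda h(z)}\sum_{\s y=z}h(y)\psi(y).$$
For H\"older $\psi$, $\widehat\s^n\psi\to\int\psi\,d\mu$ exponentially fast in H\"older norm [PP].

Two points are \emph{tail equivalent} if $\s^nx=\s^ny$ for some $n$. Order each class by comparing the last differing coordinate. Outside a countable set, which we discard, each class is ordered like $\mathbb Z$. The successor map $\tau$ is the \emph{adic transformation}, and $\nu$ is its unique invariant probability (see [AS, \S1]).

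\subsection*{Random walk adic transformations}
Let $\G$ be a unimodular group and $f:\Si\to\G$. Put $dm:=d\nu\,dg$ and
$$f_n:=f\cdot(f\circ\s)\cdots(f\circ\s^{n-1}),\qquad \s_f(x,g):=(\s x,gf(x)).$$
The \emph{random walk adic transformation} is
$$T(x,g):=(\tau x,\ g\,f_n(x)f_n(\tau x)^{-1}),\quad\text{for any $n$ with }\s^nx=\s^n\tau x .$$
It preserves $m$, and its orbits are the tail classes of $\s_f$. The transfer operator of $(\s_f,m)$ is
$$LF(z,g)=\lambda^{-1}\sum_{\s y=z}F(y,gf(y)^{-1}).$$

The map $\s_f^n$ is monotone from the orbit of a point $\mathbf x$ onto the orbit of $\s_f^n\mathbf x$. So the orbit of $\mathbf x$ is cut into consecutive \emph{blocks}
\begin{equation}\tag{1.1}
B_j:=\s_f^{-n}\{T^j\s_f^n\mathbf x\},\qquad \mathbf x\in B_0,\qquad \sum_{B_j}F=\lambda^n(L^nF)(T^j\s_f^n\mathbf x).
\end{equation}

\subsection*{Aperiodicity}
Until \S5, $\G\le N$ is as in Theorem 1. Let $|g|$ be the distance from $e$ to $g$ in a left invariant Riemannian metric on $N$. H\"older continuity means that, for some $\theta<1$, $|f(x)^{-1}f(y)|\le C\theta^r$ whenever $x_1^r=y_1^r$.

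As in [AS], $f$ is \emph{aperiodic} if the only character $\gamma:\G\to\mathbb S^1$ satisfying
\begin{equation}\tag{1.2}
\gamma\circ f=c\,\frac{b\circ\s}{b}\qquad(c\in\mathbb S^1,\ b:\Si\to\mathbb S^1\text{ H\"older})
\end{equation}
is the trivial one. This is a condition on the abelianization of $\G$ alone.

If (1.2) holds with $\gamma\not\equiv1$, then $\gamma(g)/b(x)$ is a nonconstant eigenfunction of $\s_f$. It is constant on tail classes, so $T$ is not ergodic. From here to the end of \S4, $f$ is assumed aperiodic.

\proclaim{Lemma 1.1}{Let $\G_0\le\G$ be a closed subgroup. Suppose that every character $\gamma$ of $\G$ which is trivial on $\G_0$ satisfies $\gamma(f_s(y))=\gamma(f_s(y'))$ whenever $\s^sy=y$ and $\s^sy'=y'$. Then $\G_0=\G$.}

\begin{proof}
Fix such a $\gamma$ and call the common value $c_s$. Then $c_s^{s'}=c_{ss'}=c_{s'}^s$. Choose periods with $k_1s_1+k_2s_2=1$ and put $c:=c_{s_1}^{k_1}c_{s_2}^{k_2}$. Then $c_s=c^s$ for all periods $s$. Liv\v sic's theorem [PP] gives (1.2), so $\gamma\equiv1$.

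By Pontryagin duality, $\G=\overline{\G_0C_2}$, where $(C_i)$ is the lower central series of $\G$. Modulo $C_{i+1}$, an $i$-fold commutator depends only on its entries modulo $C_2$. By continuity, $C_i\subset\overline{\G_0C_{i+1}}$. Hence $\G=\overline{\G_0C_i}$ for all $i$, and $C_i$ is eventually trivial.
\end{proof}

\section*{\S2 Rescaling and distortion}

Identify $N$ with its Lie algebra $\n$ by the exponential map, and fix a Euclidean norm $\|\cdot\|$ on $\n$. Choose a complement $\m_1$ to $[\n,\n]$. The \emph{drift} $X\in\m_1$ is the $\mu$-mean of the $\m_1$-component of $f$. Following [BB1], set
$$\n_0=\n_1:=\n,\qquad \n_{i+1}:=[\n,\n_i]+[X,\n_{i-1}],\qquad D:=\sum_{i\ge1}\dim\n_i .$$
Then $[\n_i,\n_j]\subset\n_{i+j}$ and $[X,\n_i]\subset\n_{i+2}$.

Write $\n_i=\m_i\oplus\n_{i+1}$. The component $y^{(i)}\in\m_i$ of $y$ is given weight $i$. For $r>0$ let $\Delta_r$ act on $\m_i$ as the scalar $r^{-i/2}$, so that $\det\Delta_r=r^{-D/2}$. Define
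$$y*_nz:=\Delta_n(\Delta_n^{-1}y\cdot\Delta_n^{-1}z),\qquad Z_n(g):=\Delta_n(ge^{-nX}).$$

The two bracket inclusions have the following consequences, uniformly in $n\ge1$.
\begin{itemize}
\item The group law $*_n$ is polynomial with bounded coefficients, and $(y*_nz)^{(i)}$ has weighted degree at most $i$. The inverse of $y$ is $-y$, and Lebesgue measure is a Haar measure.
\item The linear maps $\Delta_n\Ad(e^{tX})\Delta_n^{-1}$, $0\le t\le n$, are bounded.
\end{itemize}
In particular,
\begin{equation}\tag{2.1}
Z_n(kgk')=O(\|k\|/\sqrt n)*_nZ_n(g)*_nO(\|k'\|/\sqrt n).
\end{equation}
We also use that $\|g\|$ and $\|\Ad g\|$ grow at most polynomially in $|g|$. Thus $|gkg^{-1}|\le C(1+|g|)^C|k|$.

\proclaim{Lemma 2.1}{{\rm(a)} If $|\e_i|\le\e$ for $i<n$, then $\prod_{i<n}\e_if(\s^ix)=\e'f_n(x)$ with $|\e'|\le Cn^C\e$.

{\rm(b)} If $x_1^{t+r}=y_1^{t+r}$, then $|f_t(x)^{-1}f_t(y)|\le C_1\theta^r$, with $C_1$ independent of $t$ and $r$.}

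\begin{proof}
For (a), $\e'=\prod_if_i(x)\e_if_i(x)^{-1}$.

For (b), put $E_i:=f_i(\s^{t-i}x)^{-1}f_i(\s^{t-i}y)$. Then $E_{i+1}E_i^{-1}$ is the conjugate, by an element of length $O(i)$, of an element of length $O(\theta^{r+i})$. So $|E_t|\le C\sum_i(1+i)^C\theta^{r+i}$.
\end{proof}

Let $\mathcal T\subset N$ be a bounded Borel transversal to $N/\G$, carrying the invariant probability $d\omega$ of $N/\G$. Normalize Haar measure on $\G$ by Weil's formula
$$\int_N\Psi=\int_{\mathcal T}\int_\G\Psi(\omega g)\,dg\,d\omega .$$

\proclaim{Lemma 2.2}{For $M,n\ge1$ and $k\in N$, the set $\{g\in\G:\|\Delta_n(gk)\|\le M\}$ has measure at most $CM^Cn^{D/2}$. If $\Phi$ is continuous and rapidly decreasing, then uniformly in $k$,
$$n^{-D/2}\int_\G\Phi(\Delta_n(gk))\,dg\longrightarrow\int_\n\Phi .$$}

\begin{proof}
By Weil's formula,
$$\int_\n\Phi=n^{-D/2}\int_{\mathcal T}\int_\G\Phi\big(\Delta_n\omega*_n\Delta_n(gk)\big)\,dg\,d\omega .$$
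Taking for $\Phi$ the indicator of a ball of radius $CM^C$ gives the first claim.

If $\Phi\in C_c(\n)$, choose $\Phi^\pm\in C_c(\n)$ with $\int(\Phi^+-\Phi^-)$ small and $\Phi^-(w*_ny)\le\Phi(y)\le\Phi^+(w*_ny)$ for all $n$, all $y$ and all small $w$. Since $\Delta_n\omega\to0$ uniformly on $\mathcal T$, the formula applied to $\Phi^\pm$ gives the limit. For general $\Phi$, the first claim controls the tail.
\end{proof}

\section*{\S3 Limit theory for the shift}

We use the following result of B\'enard and Breuillard [BB1, Theorems 1.1 and 1.6]. Let $\xi_i$ be bounded i.i.d.\ elements of $N$ such that $\xi_1^{(1)}$ has mean $X$ and nonsingular covariance. Then there is a Schwartz probability density $u$ on $\n$, the time one kernel of a hypoelliptic diffusion, such that for all $\Phi\in C_c^\infty(\n)$,
\begin{equation}\tag{3.1}
\Big|\E\Phi(Z_n(\xi_1\cdots\xi_n))-\int\Phi u\Big|\le\frac C{\sqrt n}\max_{|\beta|\le\dim N+4}\|\partial^\beta\Phi\|_{L^1}.
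\end{equation}

To specify our $u$, put
$$\chi:=\sum_{k\ge1}\widehat\s^k(f^{(1)}-X),\qquad f':=e^{\chi}fe^{-\chi\circ\s},\qquad \psi:=f'^{(1)}-X .$$
Then $\widehat\s\psi=0$.

The covariance $\int\psi\otimes\psi\,d\mu$ is nonsingular. Otherwise, some linear functional $\varphi\ne0$ on $\m_1$ annihilates $\psi$. The characters $g\mapsto e^{it\varphi(g^{(1)})}$, $t\in\mathbb R$, then all satisfy (1.2), so $\varphi(g^{(1)})=0$ on $\G$. This contradicts cocompactness.

From now on, the $\xi_i$ have the law of $f'$ under $\mu$, and $u$ is the resulting density. Put
$$\beta_n(g):=n^{-D/2}u(Z_n(g)).$$

\proclaim{3.1 Central limit theorem}{There is $\alpha>0$ with the following property. Fix an admissible word $a$ and compact sets $K\subset N$, $K'\subset\n$. Let $y$ be uniform on $[a]\cap\s^{-n}\{z\}$, and let $\omega$ be any $K$-valued random variable, possibly depending on $y$. Then for large $n$, uniformly in $z$, $\omega$ and smooth $\Phi$ supported in $K'$,
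$$\Big|\E\Phi(Z_n(\omega f_n(y)))-\int\Phi u\Big|\le Cn^{-\alpha}\|\Phi\|_{C^{\dim N+4}}.$$}

\begin{proof}
Write $*$ for $*_n$. First give $y\in\s^{-n}\{z\}$ the law for which $\E\Psi(y)=\widehat\s^n\Psi(z)$. Let $\mathcal F_i$ be generated by $\s^iy$, so that $\E(\Psi(\s^iy)|\mathcal F_{i+k})=\widehat\s^k\Psi(\s^{i+k}y)$. We have
$$Z_n(f'_n(y))=\zeta_0*\dots*\zeta_{n-1},\qquad\zeta_i:=\Delta_n\Ad(e^{iX})\big(f'(\s^iy)e^{-X}\big).$$
Define $\zeta_i'$ in the same way from the $\xi_i$, taken independent of $y$.

\emph{Moments.} We have $\|\zeta_i\|\le C/\sqrt n$ and, since $\widehat\s\psi=0$, also $\|\E(\zeta_i|\mathcal F_{i+1})\|\le C/n$. Let $M$ be a common multiple of the weights, and put $Q(w):=1+\sum_i\|w^{(i)}\|^{2M/i}$. The polynomial $Q(\zeta*w)-Q(w)$ has bounded coefficients, vanishes at $\zeta=0$, and has weighted degree at most $2M$ in $w$. Therefore
$$\E(Q(\zeta_i*w)|\mathcal F_{i+1})\le(1+C/n)Q(w)$$
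for $\mathcal F_{i+1}$-measurable $w$. So products of consecutive $\zeta_i$ have uniformly bounded moments of every order. The same holds for the $\zeta_i'$.

\emph{Replacement.} We use Lindeberg's method. Choose $c\ge1$ with $\|f'_le^{-lX}\|\le Cl^c$ for all $l$, and put $\alpha:=1/(6c)$. Cut $[0,n)$ into intervals of length $l=\lfloor n^\alpha\rfloor$, the last possibly shorter. Going from left to right, replace the $\zeta_i$ by the $\zeta'_i$, one interval at a time.

The product over an interval $[t,t+l')$ is $\Delta_n\Ad(e^{tX})B$, where $B:=f'_{l'}(\s^ty)e^{-l'X}$. Modulo $\n_3$, the element $X$ is central. So, with $\psi_i:=\psi(\s^iy)$ and indices in the interval,
$$B^{(1)}=\sum_i\psi_i,\qquad B^{(2)}=\sum_if'^{(2)}(\s^iy)+\frac12\sum_{i<j}[\psi_i,\psi_j]^{(2)}.$$
The $\psi_i$ are reverse martingale differences. By the exponential convergence of $\widehat\s^k$, the conditional means of $B^{(1)}$, $B^{(1)}\otimes B^{(1)}$ and $B^{(2)}$ given $\mathcal F_{t+l'}$ are
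$$0,\qquad l'\!\int\psi\otimes\psi\,d\mu+O(1),\qquad l'\!\int f'^{(2)}d\mu+O(1).$$
For the independent variables the same formulae hold without the errors. Moreover,
$$\Delta_nB=n^{-1/2}B^{(1)}+n^{-1}B^{(2)}+O(l^cn^{-3/2}).$$

The factor to the left of the interval is independent of $y$ and of the replacing variables. The factor to the right is $\mathcal F_{t+l'}$-measurable. Expand $\Phi$ of the full product to second order in $\Delta_nB$. The derivatives involved are bounded by $\|\Phi\|_{C^3}$ times a polynomial in these two factors. By the moment bounds, one replacement costs $O(n^{-1}+l^{3c}n^{-3/2})\|\Phi\|_{C^3}$. All of them together cost $O(n^{-\alpha})\|\Phi\|_{C^3}$. With (3.1), this gives the asserted estimate for $\E\Phi(Z_n(f_n'(y)))$.

\emph{Conditioning.} Deleting the first interval changes $\Phi$ of the product by $O(l^cn^{-1/2})\|\Phi\|_{C^1}$ in mean. What remains is $\mathcal F_l$-measurable, and $\E(1_{[a]}(y)|\mathcal F_l)-\mu[a]$ is exponentially small in $l$. So the estimate survives conditioning on $y\in[a]$, which makes $y$ uniform.

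Finally, $\omega f_n=\omega e^{-\chi}f_n'e^{\chi\circ\s^n}$. By (2.1) and the moment bounds, the outer factors cost $O(n^{-1/2})\|\Phi\|_{C^1}$.
\end{proof}

The next lemma passes from large scales to unit scale. For a measure $P$ on a product space with last factor $\G$, write $kP$ for its left translate by $k\in\G$, and $\eta*P:=\int kP\,\eta(k)\,dk$. The total variation norm is $\|\cdot\|_1$.

\proclaim{3.2 Smoothing lemma}{Fix $0<\delta<1$ and an admissible word $a$, and let $x$ have law $\mu(\,\cdot\,|[a])$. Let $J=J_n$ be the largest power of $2$ not exceeding $n^{1-\delta}$. There are $\rho>0$ and, for large $n$, random variables $\omega_n\in\G$ with $|\omega_n|\le C_1\theta^{|a|}+1/n$, such that the law $P_n$ of $(\s^nx,\omega_nf_n(x))$ satisfies
$$\sup\big\{\|\eta*kP_n-\eta*P_n\|_1:\ k\in\G,\ \|\Delta_Jk\|\le\rho\big\}\longrightarrow0$$
for every probability density $\eta$ on $\G$.}

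\begin{proof}
\emph{Step 1: an auxiliary chain.} Let $K$ be a large constant and $\ell:=\lceil K\log n\rceil$. For each admissible word $v$ of length $\ell$, choose a point $\bar v\in[v]$. Let $\tilde x$ have law $\mu$. Independently, let $\vartheta_i$ be i.i.d.\ and uniform on $\{g\in\G:|g|\le n^{-K}\}$. Put
$$V_i:=\tilde x_{i+1}^{i+\ell},\qquad W_0:=e,\qquad W_{i+1}:=W_i\,\vartheta_i\,f(\bar V_i).$$
By Lemma 2.1(a), if $K$ is large enough then
\begin{equation}\tag{3.2}
|W_if_i(\tilde x)^{-1}|\le n^{-2}\qquad(i\le2n).
\end{equation}

The process $(V_i,W_i)$ is a Markov chain whose kernel commutes with left translations, and $(V_i)$ is stationary. Let $P_v^i$ be its law at time $i$ given $V_0=v$. Let $H_i$ be the mean over $V_0$ of the entropy of $P_{V_0}^i$, relative to counting measure times Haar measure.

The density of $P_v^1$ is at most $n^C$. For $i\le2n$, the support of $P^i_v$ has measure at most $n^C$, by Lemma 2.2 and the choice of $\ell$. Hence $H_i-H_1\le C\log n$ for $1\le i\le2n$.

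Since $P^{i+j}_v=\E(W_jP^i_{V_j}\,|\,V_0=v)$ and translations preserve entropy,
$$H_{i+j}-H_i=\E\,\mathrm{KL}\big(W_jP^i_{V_j}\,\big\|\,P_{V_0}^{i+j}\big),$$
where $\mathrm{KL}$ is relative entropy. A Markov kernel does not increase relative entropy, so $H_{i+1}-H_i$ is nonincreasing in $i$. It is therefore $O(\log n/n)$ for $n/2\le i\le 2n$.

Put $t:=\ell-|a|$. For powers of two $j$ with $|a|\le j\le J$, let
$$\Theta_j:=\|W_{t+j}P_{V_{t+j}}^{n-j}-P_{V_0}^{t+n}\|_1 .$$
Pinsker's inequality gives $\E\sum_j\Theta_j\le Cn^{-\delta/2}(\log n)^{3/2}$.

\emph{Step 2: good translations.} The event that $V_0$ ends with $a$ has probability $\mu[a]$. So for large $n$ we can choose a word $v=v'a$, and then words $q_j$, such that
$$\E(\Theta_j\,|\,V_0=v,\ V_{t+j}=q_j)\le n^{-\delta/3}\quad\text{for all these }j .$$

From now on, condition on $V_0=v$. Then $x:=\s^t\tilde x$ has law $\mu(\,\cdot\,|[a])$. Put
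$$c:=f_t(\bar v),\qquad P:=c^{-1}P_v^{t+n},\qquad \omega_n:=c^{-1}W_{t+n}f_n(x)^{-1}.$$
We have $f_{t+i}(\tilde x)=f_t(v'x)f_i(x)$. Lemma 2.1(b) gives $|c^{-1}f_t(v'x)|\le C_1\theta^{|a|}$. Also $|c|=O(\log n)$, so (3.2) yields
\begin{equation}\tag{3.3}
|c^{-1}W_{t+i}f_i(x)^{-1}|\le C_1\theta^{|a|}+1/n\qquad(i\le n).
\end{equation}
In particular $\omega_n$ has the required size. The measure $P_n$ is obtained from $P$ by extending the word $V_{t+n}$ to $\s^nx$ with the Markov kernel of $\mu$. So it suffices to prove the lemma for $P$.

The function $\mathcal N(k):=\|kP-P\|_1$ is symmetric and subadditive on $\G$. Given $V_{t+j}=q_j$, the word $w=x_1^j$ is uniform among the admissible words of length $j$ that begin with $a$ and can precede $q_j$. Call $w$ \emph{good} if the conditional mean of $\Theta_j$, given also $w$, is at most $\e_n:=n^{-\delta/6}$. The proportion of bad words is at most $\e_n$.

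For each $w$, fix values of the $\vartheta_i$, chosen so that $\Theta_j\le\e_n$ if $w$ is good. Let $g_{j,w}$ be the resulting value of $c^{-1}W_{t+j}$. For good $w$ we have $\|g_{j,w}P^{n-j}_{q_j}-P\|_1\le\e_n$. Hence
\begin{equation}\tag{3.4}
\mathcal N(g_{j,w}g_{j,w'}^{-1})\le2\e_n\qquad(w,w'\text{ good}).
\end{equation}

\emph{Step 3: descent through the scales.} Choose a point $o$ with $u(o)>0$, and a closed ball $O$ around $o$ on which $u>0$. Choose $\rho>0$ such that $y*_jo\in O$ whenever $\|y\|\le\rho$ and $j\ge1$. Put
$$\mathcal Q_j:=\{k\in\G:\|\Delta_jk\|\le\rho\}.$$

By (3.3), Theorem 3.1 applies to the $g_{j,w}$, with $y=w\bar q_j$ and $z=\bar q_j$. Given $\e>0$, it provides a power of two $j_0\ge|a|$ and a number $c_0>0$, both independent of $n$, with the following property. For $j_0\le j\le J$, every $\e$-ball centred in $O$ contains $Z_j(g_{j,w})$ for a proportion at least $c_0$ of the words $w$. For large $n$, one of these words is good.

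Given $k\in\mathcal Q_j$, choose good $w,w'$ with $Z_j(g_{j,w})$ within $\e$ of $\Delta_jk*_jo$, and $Z_j(g_{j,w'})$ within $\e$ of $o$. Then
$$\Delta_j(k\,g_{j,w'}g_{j,w}^{-1})=\Delta_jk*_jZ_j(g_{j,w'})*_j(-Z_j(g_{j,w}))=O(\e),$$
with an implied constant independent of $j$ and $\e$. Fix $\e$ so small that this forces $k\,g_{j,w'}g_{j,w}^{-1}\in\mathcal Q_{j/2}$.

Iterating and using (3.4), we can write every $k\in\mathcal Q_J$ as
\begin{equation}\tag{3.5}
k=k_0k',\qquad k_0\in\mathcal Q_{j_0},\quad\mathcal N(k')\le2\e_n\log_2n .
\end{equation}

\emph{Step 4: the unit scale.} We claim that for each $\e>0$ and all large $n$, every $k_0$ in the compact set $\mathcal Q_{j_0}$ has the form $k_1k''$ with $|k_1|\le\e$ and $\mathcal N(k'')\le\e$.

Suppose this fails along a sequence of $n$. Pass to a diagonal subsequence along which, for each fixed $j\ge j_0$, the first letter of $q_j$ stabilizes and every $g_{j,w}$ converges. This is possible by (3.3). Let $\G_0$ be the closed group generated by the limits of the elements $g_{j,w}g_{j,w'}^{-1}$.

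We verify the hypothesis of Lemma 1.1. Let $\gamma$ be trivial on $\G_0$. Let $y,y'$ be periodic points with period words $p,p'$ of the same length $s$. Given $r$, and $j$ large enough, mixing provides connecting words $w_1,w_2,w_3$ such that
$$w=w_1\,p^{2r+1}\,w_2\,p'^{\,2r}\,w_3,\qquad w'=w_1\,p^{2r}\,w_2\,p'^{\,2r+1}\,w_3$$
are among the words of Step 2.

The function $\gamma\circ f$ is H\"older. So inserting one copy of $p$ in the middle of $p^{2r}$ multiplies the product of $\gamma\circ f$ along an orbit segment by $\gamma(f_s(y))(1+O(\theta^r))$. The constant does not depend on the surrounding letters. The same holds for $p'$. With (3.2), this gives
$$\gamma(g_{j,w}g_{j,w'}^{-1})=\gamma(f_s(y))\,\overline{\gamma(f_s(y'))}+O(\theta^r)+o(1)\qquad(n\to\infty).$$
The left side tends to $1$. Letting $r\to\infty$, we get $\gamma(f_s(y))=\gamma(f_s(y'))$. Thus $\G_0=\G$.

Consequently, finitely many products of the limit elements approximate every point of $\mathcal Q_{j_0}$ to within $\e/2$. For fixed $j$, all words are good once $n$ is large. So by (3.4), the corresponding products at stage $n$ have $\mathcal N\to0$. This contradiction proves the claim.

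By the claim and (3.5), each $k\in\mathcal Q_J$ equals $k_1k''k'$ with $|k_1|\le\e$ and $\mathcal N(k''k')\le2\e$, once $n$ is large. Therefore
$$\|\eta*kP-\eta*P\|_1\le2\e+\sup_{|k_1|\le\e}\|\eta*\delta_{k_1}-\eta\|_1 ,$$
and the right side tends to $0$ with $\e$.
\end{proof}

\proclaim{3.3 Local limit theorem}{For every $F\in L^1(m)$,
$$\|L^nF-m(F)\,h\otimes\beta_n\|_{L^1(m)}\longrightarrow0 .$$}

\begin{proof}
Let $F=\nu[a]^{-1}1_{[a]}\otimes\eta$, where $\eta\in C_c(\G)$ is a probability density. Apply Lemma 3.2 with a small $\delta$, to be chosen below. The measure $L^nF\,dm$ is the law of $(\s^nx,gf_n(x))$, where $g$ has density $\eta$ and is independent of $x$. Hence
\begin{equation}\tag{3.6}
\|L^nF\,dm-\eta*P_n\|_1\le\sup\{\|\eta*\delta_\omega-\eta\|_1:\ \omega\in\G,\ |\omega|\le C_1\theta^{|a|}+1/n\}.
\end{equation}

Let $\varphi$ be a smooth probability density on $\n$ supported in $\{\|y\|\le\rho\}$. Let $\kappa$ be the probability density on $\G$ proportional to $\varphi(\Delta_Jk)$. By Lemma 2.2, the constant of proportionality is asymptotic to $J^{-D/2}$. By Lemma 3.2,
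$$\|\eta*P_n-\eta*\kappa*P_n\|_1\to0 .$$

Put $\Xi:=\omega_nf_n(x)$. Given $\s^nx=z$, the density of the $\G$-coordinate of $\kappa*P_n$ at $g$ is
$$\E\big(\kappa(g\Xi^{-1})\,\big|\,z\big)=(1+o(1))\,n^{-D/2}\,\E\big(\Phi_g(Z_n(\Xi))\,\big|\,z\big),$$
where
$$\Phi_g(y):=(n/J)^{D/2}\,\varphi\big(\Delta_{J/n}(Z_n(g)*_n(-y))\big).$$

Fix $M$ and suppose that $\|Z_n(g)\|\le M$. Then $\Phi_g$ is a probability density supported within $o(1)$ of $Z_n(g)$. Also $\|\Phi_g\|_{C^{\dim N+4}}\le C_Mn^{C\delta}$, with $C$ independent of $\delta$. Choose $\delta$ with $C\delta<\alpha$. By Theorem 3.1, the density above equals
$$n^{-D/2}\big(u(Z_n(g))+o(1)\big),$$
uniformly in $z$ and in such $g$. By (2.1), this remains true after convolution with $\eta$.

The law of $\s^nx$ tends to $\mu$ in total variation. By Lemma 2.2, the set $\{\|Z_n(g)\|\le M\}$ has measure $O(n^{D/2})$, we have $\int\beta_n\to1$, and the mass of $\beta_n$ outside that set is uniformly small for large $M$. Since $\eta*\kappa*P_n$ is a probability, it follows that
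$$\|\eta*\kappa*P_n-(h\otimes\beta_n)\,dm\|_1\to0 .$$

So $\limsup\|L^nF-h\otimes\beta_n\|_1$ is bounded by the limit superior of the right side of (3.6). Splitting $[a]$ into longer cylinders makes this bound arbitrarily small. The functions $F$ considered span a dense subspace of $L^1(m)$, and $L$ is a contraction, so the theorem follows.
\end{proof}

\section*{\S4 Proof of Theorem 1}

\subsection*{Overview}
An orbit segment of length $t$ is covered by a large but bounded number of blocks (1.1). Theorem 3.3 evaluates the sum over each block, in probability. The weight $h$ enters this sum and the length of the block in the same way, so it cancels.

\subsection*{Ergodicity}
A $T$-invariant set has the form $E=\s_f^{-n}E_n$ for every $n$. If $m(F)=0$, then $\int_EF\,dm=\int_{E_n}L^nF\,dm\to0$ by Theorem 3.3. So $E$ is trivial. An invertible ergodic transformation of a nonatomic space is conservative.

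\subsection*{Block sums}
Fix a probability $P\ll m$, and $F\ge0$ with $m(F)=1$. By Theorem 3.3,
\begin{equation}\tag{4.1}
\|P\circ\s_f^{-n}-(h\otimes\beta_n)\,dm\|_1\to0 .
\end{equation}
Put $U_n(x,g):=u(Z_n(gf_n(x)))$. By (4.1) and Lemma 2.2, $U_n\to u(Z)$ in law under $P$.

\proclaim{Lemma 4.1}{For each fixed $j\ge0$, in $P$-probability,
$$n^{D/2}(L^nF)(T^j\s_f^n(x,g))-h(\tau^j\s^nx)\,U_n(x,g)\longrightarrow0 .$$}

\begin{proof}
By (4.1), it suffices to show that
$$n^{D/2}(L^nF)(T^j(z,g))-h(\tau^jz)\,u(Z_n(g))\longrightarrow0$$
in measure under $(h\otimes\beta_n)\,dm$. Since $h\otimes\beta_n\le Cn^{-D/2}$ and $T$ preserves $m$,
$$\int n^{D/2}\,|L^nF-h\otimes\beta_n|\circ T^j\cdot(h\otimes\beta_n)\,dm\le C\|L^nF-h\otimes\beta_n\|_1\to0 .$$
Write $T^j(z,g)=(\tau^jz,g\phi_j(z))$. It remains to compare $u(Z_n(g\phi_j(z)))$ with $u(Z_n(g))$. Both $\phi_j(z)$ and $Z_n(g)$ are tight, so the difference tends to $0$ in measure by (2.1).
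\end{proof}

\subsection*{Block splitting}
Fix $k\ge1$, and for large $t$ put $n:=\lfloor\log_\lambda t\rfloor-k$. The blocks (1.1) satisfy $\#B_j\sim\lambda^nh(\tau^j\s^nx)$ uniformly. So the index $R$ of the block containing $T^t(x,g)$ is at most $C\lambda^k$. The orbit segment of length $t$ contains $B_1,\dots,B_{R-1}$ and is contained in $B_0\cup\dots\cup B_R$.

Counting points, and then summing $F$ by means of Lemma 4.1, we get
\begin{align*}
\lambda^{-n}t&=\sum_{0<j<R}h(\tau^j\s^nx)+O(1),\\
\lambda^{-n}n^{D/2}S_t(F)&=U_n\sum_{0<j<R}h(\tau^j\s^nx)+O(1)+o_P(1).
\end{align*}
For large $t$, the $O(1)$ terms are bounded independently of $k$. Since $\lambda^{-n}t\ge\lambda^k$,
$$P\Big(\Big|\frac{n^{D/2}}{t}S_t(F)-U_n\Big|>C\lambda^{-k}\Big)\xrightarrow[t\to\infty]{}0 .$$
Now $n\sim\log_\lambda t$, and $k$ is arbitrary. Hence $t^{-1}(\log_\lambda t)^{D/2}S_t(F)\to u(Z)$ in law under $P$. Finally, $u(Z)>0$ almost surely and $\E\,u(Z)=\|u\|_2^2$. \qed

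\section*{\S5 Application to finitely generated groups}

\proclaim{Corollary 5.1}{Let $\Gamma$ be an infinite, finitely generated, virtually nilpotent group, and let $f:\Si\to\Gamma$ be locally constant. If $T$ is ergodic, then it is distributionally stable, with $a(n)\propto n/(\log n)^{D/2}$ for some integer $D\ge1$.}

\begin{proof}
Pass to a higher block presentation, with blocks ordered by their first letter. This leaves $T$ unchanged, so we may assume $f(x)=f(x_1)$.

Let $\Lambda\le\Gamma$ be torsion free and nilpotent, of finite index. Let $\mathcal C\ni e$ be a transversal to $\Lambda\backslash\Gamma$. For $c\in\mathcal C$ write
$$cf(s)=f^*(s,c)\,(c\cdot s),\qquad f^*(s,c)\in\Lambda,\quad c\cdot s\in\mathcal C .$$
Let $\Si^*$ be the Markov shift with transitions $(s,c)\to(s',c\cdot s)$ for $A_{ss'}=1$. The decomposition $\Gamma=\Lambda\mathcal C$ conjugates $\s_f$ on $\Si\times\Gamma$ to $\s_{f^*}$ on $\Si^*\times\Lambda$.

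Distinct predecessors of a state have distinct first coordinates. So ordering the states by first coordinate, with ties broken arbitrarily, turns $T$ into the random walk adic transformation of $f^*$.

The product of $\mu$ with the uniform measure on $\mathcal C$ is an invariant measure of full support on $\Si^*$. Its tail is trivial because $T$ is ergodic, so $\Si^*$ is mixing. The product of $\nu$ with the uniform measure is tail invariant, so it is the adic invariant measure of $\Si^*$. Theorem 1 now applies, with $N$ the Mal'cev completion of $\Lambda$.
\end{proof}

\subsection*{Proof of (iii)$\Rightarrow$(i) in Theorem 2}
Use the same recoding. The $g_s$ generate $\Gamma$ as a semigroup and include $e$. So $\Si^*$ is irreducible and has a fixed point at which $f^*=e$; in particular, it is mixing.

Every element of $\Lambda$ is a word in the $g_s$, and is therefore the value of some $f_t^*$ at a point of period $t$. In (1.2), the fixed point forces $c=1$, and these periodic points then force $\gamma\equiv1$. So $f^*$ is aperiodic, and Theorem 1 gives (i).

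Choose an involution $s\mapsto\bar s$ with $g_{\bar s}=g_s^{-1}$. The map $(s,c)\mapsto(\bar s,c\cdot s)$ preserves the uniform measure on states and inverts $f^*$. Hence $X=0$, and $(\n_i)$ is the lower central series. By the Bass--Guivarc'h formula, $D$ is the growth degree of $\Gamma$. \qed

\subsection*{The Heisenberg group}
Let $N$ be the three dimensional Heisenberg group, and let $Y:=u(Z)/\E\,u(Z)$.

If $X\ne0$, then $\n_2=\n_3$ is the centre, so $D=5$. In this case $u$ is a Gaussian density on $\mathbb R^3$ [BB1, Example 1]. Thus
$$Y=2^{3/2}e^{-\chi_3^2/2},\qquad a(n)\propto n/(\log n)^{5/2}.$$

If $X=0$, then $D=4$. After an affine change of coordinates, which does not affect $Y$, the kernel is L\'evy's density (see [BB1, Example 2])
$$u(x,y,z)=\frac1{2\pi^2}\int_{\mathbb R}\cos(2tz)\,\frac t{\sinh t}\,e^{-\frac12(x^2+y^2)t\coth t}\,dt .$$
Its only global maximum is at $0$, and is nondegenerate. Symmetry and scaling give $\|u\|_2^2=(u*u)(0)=u(0)/4$. So $Y$ has essential supremum $4$, and $\mathbb P(Y>4-\e)\asymp\e^{3/2}$.

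The variable $2^{k/2}e^{-\chi_k^2/2}$ has essential supremum $4$ only for $k=4$, and then the corresponding probability is of order $\e^2$. So $Y$ is not of exponential $\chi^2$ form.

\section*{\S6 Stability forces polynomial growth}

The implication (i)$\Rightarrow$(ii) in Theorem 2 is immediate. We prove (ii)$\Rightarrow$(iii), writing $p^n$ for convolution powers. Two known results are needed.
\begin{itemize}
\item If $\Gamma$ is not virtually nilpotent, then $p^{2n}(e)=O(n^{-b})$ for every $b$. This combines Varopoulos' bound [VSC, Chapter VI] with Gromov's theorem in the form of [DW].
\item For $1<r<\infty$, a symmetric Markov semigroup extends to an analytic contraction semigroup on $L^r$ in the sector $|\arg z|<\arccos|1-2/r|$; see [LP] and [HKV, Theorem 1].
\end{itemize}
The sine of this angle is $2/\sqrt{rr'}$, where $1/r+1/r'=1$. Put $q_t:=e^{-t}\sum_kt^kp^k/k!$. Cauchy's estimate then gives
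\begin{equation}\tag{6.1}
\Big\|\frac d{ds}\,\varphi*q_s\Big\|_r\le\frac{\sqrt{rr'}}{2s}\,\|\varphi\|_r .
\end{equation}

Call a family $(\pi_i)$ of probabilities on $\Gamma$ \emph{flat with volumes} $V_i$ if for every $\e>0$ there is $K\ge1$ such that, for all $i$:
\begin{itemize}
\item[(F1)] some $0\le\varphi_i\le\pi_i$ has $\|\varphi_i\|_1\ge1-\e$ and $\|\varphi_i\|_\infty\le K/V_i$;
\item[(F2)] some $A_i\subset\Gamma$ has $\pi_i(A_i)\ge1-\e$ and $\#A_i\le KV_i$.
\end{itemize}
With $\e=1/8$, (F1) shows that
\begin{equation}\tag{6.2}
\pi_i(A)\ge1/4\ \Longrightarrow\ V_i\le8K\,\#A .
\end{equation}

\proclaim{Lemma 6.1}{Assume {\rm(ii)}. Then $(p^n)_{n\ge1}$ is flat with volumes $V_n:=d^n/a(d^n)$, and $(q_t)_{t\ge1}$ is flat with volumes $V(t):=V_{\lfloor t\rfloor}$.}

\begin{proof}
Let $B:=\Si\times\{e\}$ and $P:=m|_B$. Every block (1.1) has $d^n$ points. Let $M_0$ and $M_1$ count the points of $B$ in $B_0$ and $B_1$. Since $L^n1_B(z,g)=p^n(g)$, we have $M_0=d^np^n(f_n(x))$ on $B$.

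Given its block, the starting point is uniform among the $M_0$ points of $B$ in that block. Hence
$$P\big(S_{d^n}(1_B)<\e M_0\big)\le\e .$$
In the other direction, $S_{d^n}(1_B)\le M_0+M_1$, and
$$P(M_0\le\e M_1)=\int L^n1_B\cdot1_{[L^n1_B\le\e(L^n1_B)\circ T]}\,dm\le\e .$$
So (ii) implies that $V_n\,p^n(f_n)$ is tight in $(0,\infty)$. As $f_n$ has law $p^n$, the family $(p^n)$ is flat.

Since $0<p(e)<1$, each $p^k$ is a binomial mixture of the powers of a fixed probability. Therefore $\|p^k-p^{k+1}\|_1\le C/\sqrt k$. By (F2) and (6.2), $V_k/V_{k'}$ is bounded whenever $\|p^k-p^{k'}\|_1\le1/2$. Hence, for each $M$ and all large $t$, $V_k\asymp V(t)$ on the range $|k-t|\le M\sqrt t$, with constants depending only on $M$.

Choose $M$ so that this range has Poisson probability at least $1-\e$. Averaging the $\varphi_k$ over the range gives (F1) for $q_t$. Taking the union of the $A_k$ over an $\e\sqrt t$-net of the range, of bounded cardinality, gives (F2). In both cases the mass lost is $O(\e)$. For bounded $t$, the $q_t$ form a relatively compact subset of $\ell^1$, and both properties are clear.
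\end{proof}

\proclaim{Lemma 6.2}{The ratio $V(2t)/V(t)$ is bounded above for $t\ge1$.}

\begin{proof}
Take $K,\varphi_t,A_t$ for the family $(q_t)$ and $\e=1/8$. Put
$$E(t):=2+\log^+\big(K^2V(2t)/V(t)\big),\qquad G(s):=\langle\varphi_t*q_s,1_{A_{2t}}\rangle .$$
Then $G(t)\ge3/4$ and $G(s)\le q_{t+s}(A_{2t})$.

Choose $r\le2$ with $r'=E(t)$. Then
$$\|\varphi_t\|_r\,\|1_{A_{2t}}\|_{r'}\le\big(K^2V(2t)/V(t)\big)^{1/r'}\le e .$$
So (6.1) gives $|G'(s)|\le2\sqrt{E(t)}/t$ for $s\ge t$. It follows that $q_{2t+s}(A_{2t})\ge1/4$ for $0\le s\le t/(4\sqrt{E(t)})$. By (6.2), for these $s$,
\begin{equation}\tag{6.3}
V(2t+s)\le8K^2\,V(2t).
\end{equation}

Fix $t_1\ge2$ and let $\bar E:=\sup_{1\le t\le t_1}E(t)<\infty$. For $2\le t\le t_1$, we can pass from $t$ to $2t$ by at most $8\sqrt{\bar E}+1$ applications of (6.3). Hence
$$E(t)\le2+\log K^2+\big(8\sqrt{\bar E}+1\big)\log(8K^2).$$
Since $E$ is bounded on $[1,2]$, we obtain $\bar E\le C+C\sqrt{\bar E}$, with $C$ independent of $t_1$. So $E$ is bounded.
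\end{proof}

\subsection*{Completion of the proof of Theorem 2}
By Lemma 6.2, $V_n\le Cn^C$. Symmetry, (F2) with $\e=1/2$, and the Cauchy--Schwarz inequality give
$$p^{2n}(e)=\|p^n\|_2^2\ge\frac{p^n(A_n)^2}{\#A_n}\ge c\,n^{-C}.$$
Therefore $\Gamma$ is virtually nilpotent. \qed

\medskip
Symmetry is used in (6.1) and in this last step. Whether (ii) implies (iii) for nonsymmetric walks with $T$ ergodic is left open.

\begin{thebibliography}{BDKY}
\bibitem[A]{A} J. Aaronson, \emph{An introduction to infinite ergodic theory}, Amer. Math. Soc., 1997.
\bibitem[AS]{AS} J. Aaronson, O. Sarig, \emph{Exponential chi squared distributions in infinite ergodic theory}, Ergodic Theory Dynam. Systems 34 (2014); arXiv:1202.4485.
\bibitem[Al]{Al} G. Alexopoulos, \emph{Random walks on discrete groups of polynomial volume growth}, Ann. Probab. 30 (2002).
\bibitem[ACRT]{ACRT} M. Artigiani, R. Castorrini, D. Ravotti, Y. Tumarkin, \emph{Maharam--Pollicott--Ruelle resonances and self-similar translation flows on abelian covers}, arXiv:2607.11482.
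\bibitem[ADDS]{ADDS} A. Avila, D. Dolgopyat, E. Duryev, O. Sarig, \emph{The visits to zero of a random walk driven by an irrational rotation}, Israel J. Math. 207 (2015).
\bibitem[BS]{BS} A. Barato, U. Seifert, \emph{Thermodynamic uncertainty relation for biomolecular processes}, Phys. Rev. Lett. 114 (2015).
\bibitem[BB1]{BB1} T. B\'enard, E. Breuillard, \emph{The central limit theorem on nilpotent Lie groups}, arXiv:2302.06024.
\bibitem[BB2]{BB2} T. B\'enard, E. Breuillard, \emph{Local limit theorems for random walks on nilpotent Lie groups}, arXiv:2304.14551.
\bibitem[BDKY]{BDKY} I. Benjamini, H. Duminil-Copin, G. Kozma, A. Yadin, \emph{Disorder, entropy and harmonic functions}, Ann. Probab. 43 (2015).
\bibitem[Bl]{Bl} G. Blachar, \emph{Small entropy doubling for random walks and polynomial growth}, arXiv:2604.08490.
\bibitem[Br]{Br} M. Bromberg, \emph{Ergodic properties of the random walk adic transformation over the beta transformation}, arXiv:1511.02482.
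\bibitem[BFRT]{BFRT} H. Bruin, C. Fougeron, D. Ravotti, D. Terhesiu, \emph{On asymptotic expansions of ergodic integrals for $\mathbb Z^d$-extensions of translation flows}, arXiv:2402.02266.
\bibitem[DK]{DK} D. Darling, M. Kac, \emph{On occupation times for Markoff processes}, Trans. Amer. Math. Soc. 84 (1957).
\bibitem[DS]{DS} D. Dolgopyat, O. Sarig, \emph{Generic points on the staircase and irregularities in uniform distribution}, arXiv:2609.33590.
\bibitem[DW]{DW} L. van den Dries, A. Wilkie, \emph{Gromov's theorem on groups of polynomial growth and elementary logic}, J. Algebra 89 (1984).
\bibitem[GT]{GT} J. Gomez, D. Terhesiu, \emph{On multidimensional infinite dihedral group extensions of Gibbs Markov maps}, arXiv:2601.08961.
\bibitem[HKV]{HKV} M. Haase, P. Kunstmann, H. Vogt, \emph{On the numerical range of generators of symmetric $L_\infty$-contractive semigroups}, arXiv:1603.08862.
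\bibitem[KV]{KV} V. Kaimanovich, A. Vershik, \emph{Random walks on discrete groups: boundary and entropy}, Ann. Probab. 11 (1983).
\bibitem[LS]{LS} F. Ledrappier, O. Sarig, \emph{Unique ergodicity for non-uniquely ergodic horocycle flows}, Discrete Contin. Dyn. Syst. 16 (2006).
\bibitem[LP]{LP} V. Liskevich, M. Perelmuter, \emph{Analyticity of submarkovian semigroups}, Proc. Amer. Math. Soc. 123 (1995).
\bibitem[PP]{PP} W. Parry, M. Pollicott, \emph{Zeta functions and the periodic orbit structure of hyperbolic dynamics}, Ast\'erisque 187--188 (1990).
\bibitem[VSC]{VSC} N. Varopoulos, L. Saloff-Coste, T. Coulhon, \emph{Analysis and geometry on groups}, Cambridge Univ. Press, 1992.
\end{thebibliography}
\end{document}
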